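\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ld}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Optimal differential Harnack and Morel-Oswald inequalities]
{Optimal differential Harnack and Morel-Oswald inequalities for elliptic PDE in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of two estimates of Sirakov and Souplet for positive solutions of $-\ld u=f\ge0$. Their differential Harnack inequality is linear in $\|f\|_{L^q}/\|f\|_{L^1_d}$. We show that the true growth is the power $1/(2-n/q)$, with a logarithmic gain in the plane, and we prove matching lower bounds. This answers their questions on the exponential factor and on the $L^1_d$ norm. We also replace their Morel-Oswald inequality by a pointwise one, which is optimal in every domain. The results allow coefficients of Dini mean oscillation, lower order terms of Kato type, and $C^{1,\mathrm{Dini}}$ boundaries.
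\end{abstract}

\maketitle

\section{Introduction}

We study nonnegative solutions and supersolutions of
\begin{equation}\label{eq}
-\ld u=f\ge0,\qquad \ld u:=\dv(A\nabla u+b_1u)+b_2\cdot\nabla u+cu,
\end{equation}
in a domain $\Omega\subsetneq\R^n$, $n\ge2$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\|f\|_{L^p_d}^p=\int_\Omega|f|^pd$. Our starting point is the main theorem of Sirakov and Souplet \cite[Theorem 2.1]{SS}. It bounds $u/d$ from below and $|\nabla u|/u$ from above, when $A,b_1\in C^\alpha$, $b_2,c,f\in L^q$ with $q>n$, and $\partial\Omega\in C^{1,\bar\alpha}$. Three matters are left open there:
\begin{itemize}
\item[(Q1)] Is the exponential factor in the non-homogeneous gradient bound needed?
\item[(Q2)] Can the $L^1_d$ norm in that bound be improved when $n\ge3$?
\item[(Q3)] Do the results extend to Dini and Kato type hypotheses?
\end{itemize}
We settle all three, as consequences of a stronger theorem whose bounds are attained. In this introduction we state what it gives for the model operator
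\[
\ld_0u=\dv(A\nabla u)+b\cdot\nabla u+cu,\qquad
M_0=[A]_{\alpha,\Omega}^{1/\alpha}+\|b\|_{L^\infty}+\|c\|_{L^\infty}^{1/2}.
\]
In Theorems \ref{john} and \ref{ball}, the positive constants $c_0,C_0,K_0$ depend only on $n$, the ellipticity constants and the exponents $\alpha,\bar\alpha,q$.

\subsection{Optimal Morel-Oswald estimate}
The inequality $u\ge c(\Omega)\,d\int fd$ for the Laplacian is due to Morel and Oswald; see \cite{BC}. In \cite{SS} it is proved for \eqref{eq} with the constant $e^{-C_0(r_\Omega^{-1}+M)D}D^{-n}$. Here $D$ is the geodesic diameter of $\Omega$, $r_\Omega$ is the scale below which $\partial\Omega$ is nearly flat, and $M$ measures the coefficients. This constant is sharp in balls. For the qualitative Hopf-Oleinik lemma under Dini type hypotheses we refer to \cite{AN,RSS}.

We prove a pointwise bound $u(x)\ge\int E(x,y)f(y)\,dy$. The kernel $E$ is explicit, and decays in a distance adapted to both $\ld$ and $\Omega$. One consequence is that the exponential loss in $D/r_\Omega$ is often unnecessary. Say that $\Omega$ has John constant $\eta\ge1$ if every point can be joined to a fixed $x_0\in\Omega$ by a path $p$, parametrized by arclength, with $d(p(t))\ge t/\eta$.

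\begin{thm}\label{john}
Let $\Omega$ be a bounded $C^{1,\bar\alpha}$ domain with John constant $\eta$. If $u\ge0$ and $-\ld_0u\ge f\ge0$ in $\Omega$, then
\[
\frac ud\ge c_0\Bigl(1+\frac D{r_\Omega}\Bigr)^{-C_0\eta}e^{-C_0\eta M_0D}\,D^{-n}\int_\Omega fd\quad\text{in }\Omega.
\]
\end{thm}

\subsection{Optimal differential Harnack inequalities}
Bounds for $|\nabla u|/u$ go back to Cheng and Yau \cite{CY}. Rough potentials were considered in \cite{KSW}, and the general equation \eqref{eq} in \cite{SS}. In a ball $B_R$, the estimate of \cite{SS} is
\begin{equation}\label{old}
\frac{d|\nabla u|}u\le C_0\Bigl(\max\{1,M_0d\}+e^{C_0M_0R}K(f)\,d^{1-n/q}\Bigr),
\quad K(f):=R^n\frac{\|f\|_{L^q}}{\|f\|_{L^1_d}}.
\end{equation}
When $n=1$ the last term can be dropped \cite{SS}, which is why we take $n\ge2$. Set
\begin{equation}\label{Phi}
\gamma=\frac1{2-n/q},\qquad
\Phi(T)=\begin{cases}(1+T)^\gamma,& n\ge3,\\ (1+T)^\gamma\bigl(\log(e+T)\bigr)^{\gamma-1},& n=2.\end{cases}
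\end{equation}
Note that $1/2\le\gamma<1$ for $q>n$.

\begin{thm}\label{ball}
Let $\Omega=B_R$, $n<q\le\infty$, $M\ge0$ and $\ell=\min\{d,1/M\}$.

(i) If $M_0\le M$, $0\le f\in L^q$, $f\not\equiv0$, and $u>0$ solves $-\ld_0u=f$, then
\[
\frac{\ell|\nabla u|}u\le C_0\,\Phi\bigl(e^{C_0MR}K(f)\,\ell^{1-n/q}\bigr)\quad\text{in }B_R.
\]

(ii) For every $x\in B_R$ and every $K\ge K_0R^{n/q-1}$, there are a bounded $f\ge0$ with $K(f)\le K$ and a positive solution of $-\Delta u+M^2u=f$ such that
\[
\frac{\ell(x)|\nabla u(x)|}{u(x)}\ge c_0\,\Phi\bigl(e^{c_0MR}K\,\ell(x)^{1-n/q}\bigr).
\]
\end{thm}

By H\"older's inequality we always have $K(f)\ge c_0R^{n/q-1}$. So Theorem \ref{ball} determines the best bound in $M$, $R$, $x$ and $K$ simultaneously, up to the values of the constants. Since $d/\ell\le1+MR$, part (i) allows the last term of \eqref{old} to be raised to the power $\gamma$. Part (ii) shows that the exponential must stay, which answers (Q1).

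As for (Q2), it is shown in \cite[Section 7]{SS} that $L^1_d$ cannot be replaced by $L^p_d$ if $p>n/2$ and $q$ is close to $n$. Here is the complete answer.

\begin{cor}\label{norms}
Let $n<q\le\infty$. Consider the solutions of $-\Delta u=f$ in $B_1$, $u=0$ on $\partial B_1$, where $f\ge0$, $f\not\equiv0$, is bounded and compactly supported.

(i) Let $\mathcal N$ be a norm which is monotone on nonnegative functions. If
\[
d|\nabla u|/u\le C_1\bigl(1+d^{1-n/q}\|f\|_{L^q}/\mathcal N(f)\bigr)
\]
for all such $f$, then $\mathcal N(f)\le C\|f\|_{L^1_d}$ for all such $f$. In particular \eqref{old} fails with $L^p_d$ in place of $L^1_d$, for every $p>1$.

(ii) Let $1\le p<\infty$. The weaker bound $d|\nabla u|/u\le C(1+\|f\|_{L^q}/\|f\|_{L^p_d})$ holds if and only if
\[
p\le p_*:=\frac{q(2q-n)}{q^2+q-n}\qquad(p_*=2\text{ if }q=\infty).
\]
\end{cor}

Our proofs rest on a comparison between the Green function of $\ld$ on a small scale and that of a constant coefficient operator. Several ingredients are borrowed. The absorption of a drift by a ``3G'' inequality is due to Cranston and Zhao \cite{CZ}; see also \cite{IR}. Mixed derivatives of Green functions are estimated in \cite{GW}, and division by a positive solution is used in \cite{SS}. The distance we use is of Agmon type \cite{Ag,Sh}. The power $\gamma$ comes from splitting a potential in the manner of Hedberg \cite{He}. Related pointwise interpolation inequalities are in \cite{MS}, and the case $q=\infty$, $\ld=\Delta$ is related to the inequality of Li and Nirenberg \cite{LN}. Under the hypotheses of \cite{SS}, this power alone can also be reached by optimizing the radius in their proof.

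Section \ref{s2} contains the general statements and Section \ref{s3} the local analysis. The two estimates are proved in Sections \ref{s4} and \ref{s5}, and their sharpness in Sections \ref{s6} and \ref{s7}. The appendix verifies our hypotheses in concrete cases.

\section{Main results for general operators and domains}\label{s2}

\subsection{Notations}
Fix $0<\lambda\le1\le\Lambda$. A matrix $A_0$ is \emph{elliptic} if $A_0\xi\cdot\xi\ge\lambda|\xi|^2$ for all $\xi$ and its operator norm is at most $\Lambda$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$, and on $q$ where $q$ appears. The constants $c_0,C_0,C$ and those implicit in $\lesssim$, $\approx$ are universal unless we say otherwise.

For a function $g$ on $\R^m$, with mean $\bar g_{x,t}$ over $B_t(x)$, set
\[
\omega_g(t)=\sup_x\frac1{|B_t|}\int_{B_t(x)}|g-\bar g_{x,t}|,\qquad
\|g\|_{\cD}=\|g\|_{L^\infty}+\int_0^1\omega_g(t)\frac{dt}t.
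\]
Thus $\cD$ is the space of bounded functions of Dini mean oscillation. For a domain $U$ with boundary distance $d_U$, set
\[
J_U(x,y)=\frac1{|x-y|^{n-1}}\,\frac{d_U(y)}{d_U(y)+|x-y|}.
\]
For $q>n$ we write $\|f\|_{(q),E}=\|f\|_{L^q(E)}$. We also admit the endpoint $q=n$, where we use the Kato norm
\[
\|f\|_{(n),E}=\sup_{x\in\R^n}\int_E|f(y)|\,|x-y|^{1-n}\,dy.
\]
This norm is controlled by the Lorentz norm of $L^{n,1}$.

The small universal constant $\eps_0\le1/10$ in the next definition is fixed by the proofs.

\begin{defn}
The pair $(\ld,\Omega)$ is \emph{normalized in $B_1$} if, after a rotation:
\begin{itemize}
\item[(N1)] $\Omega\cap B_1=\{y\in B_1:y_n>\varphi(y')\}$, where $\|\nabla\varphi\|_{\cD(\R^{n-1})}\le\eps_0$;
\item[(N2)] for some constant elliptic $A_0$, the functions $A-A_0$ and $b_1$ extend from $\Omega\cap B_1$ to $\R^n$ with $\cD$-norms at most $\eps_0$;
\item[(N3)] $\sup_{x\in\R^n}\int_{\Omega\cap B_1}J_\Omega(x,y)(|b_2|+|c|)(y)\,dy\le\eps_0$.
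\end{itemize}
A $\frac12$-Lipschitz function $\rho:\Omega\to(0,\infty)$ is an \emph{admissible scale} if, for each $x\in\Omega$, the change of variables $y\mapsto x+\rho(x)y$ produces a pair normalized in $B_1$. The rescaled coefficients are $A$, $\rho(x)b_i$ and $\rho(x)^2c$.
\end{defn}

Condition (N1) includes the case $B_1\subset\Omega$ (take $\varphi\equiv-2$). So $\rho=d/2$ satisfies it in an arbitrary domain. The weighted Kato condition (N3) is that of \cite{AN}. None of the three quantities increases when we zoom in, so a positive $\frac12$-Lipschitz function below an admissible scale is admissible.

Given $\rho$, we define
\[
\ell=\min\{d,\rho\},\qquad k(x,y)=\inf_p\int_p\frac{ds}\rho,
\]
the infimum being over paths from $x$ to $y$ in $\Omega$. For $\kappa>0$ we set
\[
E_\kappa f(x)=\int_\Omega e^{-\kappa k(x,y)}\,\frac{\ell(x)\ell(y)}{(\rho(x)\rho(y))^{n/2}}\,f(y)\,dy.
\]

Throughout, $0\le f\in L^1_{loc}(\Omega)$. A (super)solution is a function $u\in H^1_{loc}(\Omega)$ with $b_2\cdot\nabla u\in L^1_{loc}(\Omega)$ that satisfies the (in)equality in the sense of distributions. No boundary condition is imposed.

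\subsection{General results of Morel-Oswald and differential Harnack type}

\begin{thm}\label{main}
Let $\rho$ be an admissible scale for $(\ld,\Omega)$, and let $n\le q\le\infty$.

(i) If $u\ge0$ and $-\ld u\ge f$ in $\Omega$, then at every Lebesgue point $x$ of $u$,
\[
u(x)\ge c_0\,E_{C_0}f(x).
\]

(ii) If $u>0$ and $-\ld u=f$ in $\Omega$, then at every Lebesgue point $x$ of $u$ and $\nabla u$,
\[
\frac{\ell(x)|\nabla u(x)|}{u(x)}\le C_0\,\Phi\Bigl(\frac{\ell(x)^{2-n/q}\|f\|_{(q),B_{\ell(x)/2}(x)}}{u(x)}\Bigr).
\]

(iii) If moreover $f\not\equiv0$, then $u(x)$ can be replaced by $E_{C_0}f(x)$ in the right-hand side of (ii).
\end{thm}

\begin{cor}\label{global}
Assume in addition that $D<\infty$, $\rho\le D$ and $k_*:=\sup k<\infty$. Then, in the situations (i) and (iii) respectively,
\[
\frac ud\ge c_0e^{-C_0k_*}D^{-n}\int_\Omega fd,\qquad
\frac{\ell|\nabla u|}u\le C_0\,\Phi\Bigl(e^{C_0k_*}D^n\frac{\|f\|_{(q),\Omega}}{\|f\|_{L^1_d}}\,\ell^{1-n/q}\Bigr).
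\]
If $\rho$ is constant, then $k_*=D/\rho$.
\end{cor}

The next proposition supplies admissible scales. We take $r_\Omega$ and $M$ from \cite{SS}; the properties we need are recalled in the appendix.

\begin{prop}\label{scales}
Let $\Omega$ be bounded and let $A(x)$ be elliptic for all $x\in\Omega$. In (a) and (b), $\partial\Omega\in C^{1,\bar\alpha}$, and $\theta>0$ is a small constant depending only on $n,\lambda,\Lambda,\alpha,\bar\alpha,q$.

(a) Under the hypotheses of \cite[Theorem 2.1]{SS}, $\rho=\theta(r_\Omega^{-1}+M)^{-1}$ is admissible.

(b) For $\ld_0$, the scale $\rho=\theta\min\{d+r_\Omega,1/M_0\}$ is admissible.

(c) If $\partial\Omega\in C^{1,\mathrm{Dini}}$, $A,b_1\in\cD$, and
\[
\lim_{r\to0}\ \sup_{x\in\overline\Omega}\int_{\Omega\cap B_r(x)}J_\Omega(x,y)(|b_2|+|c|)(y)\,dy=0,
\]
then every small enough constant is admissible.
\end{prop}

By (a), Theorem \ref{main} and Corollary \ref{global} contain \cite[Theorem 2.1]{SS} for $n\ge2$. Part (c) answers (Q3).

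Theorem \ref{main} is optimal for every domain and every scale, in the following sense.

\begin{thm}\label{sharp}
There is a universal $\kappa>0$ with the following property. Let $\rho$ be admissible for $(\Delta,\Omega)$ and let $V=2\kappa^2\rho^{-2}$. Then $\rho$ is admissible for $(\Delta-V,\Omega)$. Let $\cG$ be the Dirichlet Green operator of $-\Delta+V$. Let $x\in\Omega$, and let $f_1\ge0$, $f_1\not\equiv0$, be bounded with compact support in $\{y\in\Omega:k(x,y)\ge1\}$.

(i) We have $\cG f_1(x)\le C_0E_\kappa f_1(x)$.

(ii) For each $q\in[n,\infty]$ and $\tau>0$, there is a bounded $f_2\ge0$, supported in $B_{\ell(x)/2}(x)$ and with $\|f_2\|_{(q),\Omega}=\tau$, such that $u=\cG(f_1+f_2)$ satisfies
\[
\frac{\ell(x)|\nabla u(x)|}{u(x)}\ge c_0\,\Phi\Bigl(\frac{\ell(x)^{2-n/q}\,\tau}{E_\kappa f_1(x)}\Bigr)-C_0.
\]
\end{thm}

Since $E_\kappa(f_1+f_2)\ge E_\kappa f_1$, part (ii) is the reverse of Theorem \ref{main}(iii). The optimality is over all operators for which $\rho$ is admissible. We do not determine the best constant in the exponent.

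\begin{rem}
In the interior, the Kato condition on $c$ and $f$ cannot be relaxed. Let $W\ge0$ be compactly supported in $B_1$, with bounded Newtonian potential and $\|W\|_{(n),B_1}=\infty$. We can find points $x_j$, cones of aperture $\pi/2$ with vertex $x_j$, and bounded functions $0\le g_j\le W$ supported in these cones, such that $\int g_j(y)|x_j-y|^{1-n}dy\to\infty$. Let $u_j$ be the Newtonian potential of $g_j$ plus a large fixed constant, so that $1\le u_j\le C(W)$ in $B_1$. Then $-\Delta u_j=g_j=c_ju_j$ with $0\le c_j\le W$, while $|\nabla u_j(x_j)|/u_j(x_j)\to\infty$.
\end{rem}

\section{Auxiliary results}\label{s3}

We use the following elementary facts without comment. The space $\cD$ is an algebra containing the bounded H\"older functions, and it is stable under bi-Lipschitz changes of variables, with the corresponding norm bounds. The function $\Phi$ is increasing, $1\le\Phi(T)\le1+T$, and $\Phi(aT)\le a\Phi(T)$ for $a\ge1$.

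A compactly supported $\zeta\in W^{1,1}(\R^n)$ satisfies $|\zeta|\lesssim|\cdot|^{1-n}*|\nabla\zeta|$. Hence
\begin{equation}\label{trace}
\int_E|g||\zeta|\lesssim\|g\|_{(n),E}\|\nabla\zeta\|_{L^1}.
\end{equation}
By (N3), $b_2$ and $c$ have finite Kato norm on compact subsets of $\Omega$. So $b_2u$ and $cu$ are locally integrable whenever $u\in H^1_{loc}$.

\subsection{Properties of admissible scales}
Fix $\sigma=1/100$, and set
\[
\delta=\ell/\rho=\min\{1,d/\rho\},\qquad\bB(x)=\Omega\cap B_{\sigma\rho(x)}(x).
\]
Suppose that $x=0$ and $\rho(x)=1$. The map $\Psi(y)=(y',y_n-\varphi(y'))$ flattens the boundary. It preserves volume, and $\Psi,\Psi^{-1}$ are $\frac{11}{10}$-Lipschitz. Moreover
\begin{equation}\label{height}
\delta\approx\min\{1,d\}\approx\min\{1,\Psi_n\}\quad\text{in }\Omega\cap B_{1/2}.
\end{equation}
The map $\Psi$ transforms $\ld$ into an operator of the same form, with coefficients $D\Psi AD\Psi^T$, $D\Psi b_i$ and $c$. On $\Psi(\Omega\cap B_{1/2})$ these satisfy (N2) and (N3), with $C\eps_0$ in place of $\eps_0$ and the upper half-space in place of $\Omega$.

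\begin{lem}\label{geom}
Let $x\in\Omega$.

(a) $k(x,z)\le1/10$ for all $z\in\bB(x)$.

(b) There is a ball $\bB'(x)\subset\Omega\cap B_{\sigma\rho(x)/2}(x)$, of radius $\sigma\rho(x)/16$, on which $\delta\gtrsim1$.

(c) For $y\in\Omega$ we have $|\log(\rho(y)/\rho(x))|\le k(x,y)/2$ and $|x-y|\le2\rho(x)(e^{k(x,y)/2}-1)$. Also
\[
\int_\Omega e^{-(n+1)k(x,y)}\rho(y)^{-n}\,dy\lesssim1.
\]
\end{lem}

\begin{proof}
Take $x=0$ and $\rho(x)=1$. For (a), use the preimage under $\Psi$ of the segment from $\Psi(0)$ to $\Psi(z)$. For (b), take the center $\sigma e_n/4$. Since $\varphi(0)<0$, we have $\Psi_n>\sigma/6$ on this ball.

For (c), parametrize a path by $dt=ds/\rho$. Then $|d\log\rho/dt|\le1/2$, which gives the first two bounds. They imply $\int_{\{k(x,\cdot)\le j\}}\rho^{-n}\lesssim e^{nj}$, and we sum over $j$.
\end{proof}

\subsection{Green functions in a model domain}
The regularity theorem we rely on is the following.

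\begin{thm}[\cite{DK,DEK}]\label{C1}
There is a universal $\eps_*>0$ such that the following holds. Let $A_0$ be constant and elliptic, $\|A-A_0\|_\cD\le\eps_*$ and $F\in\cD$. Let $U$ be $B_4$ or $B_4^+=B_4\cap\{x_n>0\}$. Let $v\in H^1(U)$ solve $\dv(A\nabla v)=\dv F$, with $v=0$ on $\{x_n=0\}$ in the second case. Then $v\in C^1(\overline{U\cap B_1})$ and
\[
\|\nabla v\|_{L^\infty(U\cap B_1)}\lesssim\|\nabla v\|_{L^1(U)}+\|F\|_\cD.
\]
\end{thm}

This is \cite[Theorem 1.5]{DK} with the estimate given in its proof, and its boundary counterpart in \cite[Section 2.2]{DEK}. In those proofs $\omega_A$ affects the constant only through the choice of a radius on which its Dini integral can be absorbed. That radius is universal when $\|A-A_0\|_\cD$ is small.

In the rest of this section, $Q$ is a bounded smooth convex domain, on which the constants may also depend. We write $d=d_Q$, $J=J_Q$, and
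\[
J\mu(x)=\int_QJ(x,y)\,d\mu(y),\qquad[g]=\sup_QJ|g|.
\]
We assume $\|A-A_0\|_\cD\le\eps$, with $\eps$ small. Let $G$ and $G_0$ be the Dirichlet Green functions of $-\dv(A\nabla\cdot)$ and $-\dv(A_0\nabla\cdot)$ in $Q$; see \cite{GW,DK2} for their existence. The estimates for the Laplacian in \cite{Wi,Zh,ChZ} and a linear change of variables give
\begin{equation}\label{G0}
G_0(x,y)\approx\begin{cases}|x-y|^{2-n}\min\bigl\{1,d(x)d(y)/|x-y|^2\bigr\},&n\ge3,\\ \log\bigl(1+d(x)d(y)/|x-y|^2\bigr),&n=2.\end{cases}
\end{equation}
In particular $G_0(x,y)\gtrsim d(x)d(y)$.

\begin{lem}\label{green}
We have $|\nabla_xG|\lesssim J$ and $|G-G_0|\lesssim\eps G_0$. Moreover, for every measurable $g$,
\begin{align}
\int_QJ(x,z)|g(z)|J(z,y)\,dz&\lesssim[g]\,J(x,y),\label{JJ}\\
\int_QG(x,z)|g(z)|J(z,y)\,dz&\lesssim[g]\,G_0(x,y).\label{GJ}
\end{align}
\end{lem}

\begin{proof}
{\bf Step 1.} For $x\ne y$, define a segment $S(x,y)$ from $x$ to $\partial Q$ as follows. If $d(x)\le|x-y|/2$, it is a shortest such segment. Otherwise it lies on the ray from $x$ pointing away from $y$. In both cases it stays at distance at least $|x-y|/2$ from $y$. We claim that
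\begin{equation}\label{paths}
\int_{S(y,x)}|x-\cdot|^{-n}\,ds\lesssim J(x,y),\qquad\int_{S(x,y)}J(\cdot,y)\,ds\lesssim G_0(x,y).
\end{equation}
The first integral is $\lesssim d(y)|x-y|^{-n}$ if $d(y)\le|x-y|/2$, and $\lesssim|x-y|^{1-n}$ otherwise. If $d(x)\le|x-y|/2$, the second is $\lesssim d(x)d(y)|x-y|^{-n}$, and $d(x)d(y)\le|x-y|^2$. Otherwise it is at most
\[
\int_{|x-y|}^\infty\frac{d(y)\,dt}{t^{n-1}(t+d(y))},\qquad\text{and}\qquad\frac{d(y)}{|x-y|}\le\frac{2d(x)d(y)}{|x-y|^2}.
\]
In both cases \eqref{G0} gives the claim.

{\bf Step 2.} Let $x\in Q$, $r\le\operatorname{diam}Q$ and $Q_r=Q\cap B_r(x)$. Let $v,v_0\in H^1(Q_r)$ vanish on $\partial Q\cap B_r(x)$ and solve $\dv(A\nabla v)=0$, $\dv(A_0\nabla v_0)=0$. Then
\begin{equation}\label{loc}
\begin{aligned}
\sup_{Q_{r/4}}|\nabla v_0|&\lesssim r^{-n/2}\|\nabla v_0\|_{L^2(Q_r)},\\
\sup_{Q_{r/4}}|\nabla(v-v_0)|&\lesssim r^{-n/2}\bigl(\|\nabla(v-v_0)\|_{L^2(Q_r)}+\eps\|\nabla v_0\|_{L^2(Q_r)}\bigr).
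\end{aligned}
\end{equation}
Indeed, rescale to $r=1$. Classical estimates bound $\nabla v_0$ and $D^2v_0$ in $Q_{1/2}$ by $C\|\nabla v_0\|_{L^2}$. So in $Q_{1/2}$ we have $\dv(A\nabla(v-v_0))=\dv F$, where $F=(A_0-A)\nabla v_0$ has an extension with $\|F\|_\cD\lesssim\eps\|\nabla v_0\|_{L^2}$. Now apply Theorem \ref{C1} in interior balls and in flattened boundary patches of small fixed radius. The same estimates hold for the transposed matrices.

{\bf Step 3.} Let $x,x',y\in Q$ with $r=|x-y|>8|x-x'|$. Set
\[
\zeta=G(x,\cdot)-G(x',\cdot),\qquad\zeta_0=G_0(x,\cdot)-G_0(x',\cdot).
\]
For $F\in C_c^\infty(Q\cap B_{r/2}(y))$, let $v,v_0\in H^1_0(Q)$ solve $\dv(A\nabla v)=\dv F$ and $\dv(A_0\nabla v_0)=\dv F$. Then $\int F\cdot\nabla\zeta=v(x)-v(x')$, and likewise for $\zeta_0,v_0$. The energy estimate gives
\[
\|\nabla v_0\|_{L^2}\lesssim\|F\|_{L^2},\qquad\|\nabla(v-v_0)\|_{L^2}\lesssim\eps\|F\|_{L^2}.
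\]
We apply \eqref{loc} to $v,v_0$ in $Q\cap B_{r/2}(x)$ and take the supremum over $F$. This gives
\[
\eps\|\nabla\zeta_0\|_{L^2(Q\cap B_{r/2}(y))}+\|\nabla(\zeta-\zeta_0)\|_{L^2(Q\cap B_{r/2}(y))}\lesssim\eps|x-x'|r^{-n/2}.
\]
Next we apply \eqref{loc} to $\zeta,\zeta_0$, which solve the transposed equations in $Q\cap B_{r/2}(y)$. We obtain
\[
\eps|\nabla\zeta_0(y)|+|\nabla(\zeta-\zeta_0)(y)|\lesssim\eps|x-x'|\,|x-y|^{-n}.
\]
Integrate this in $y$ along $S(y,x)$, use \eqref{paths}, and let $x'\to x$. It follows that $|\nabla_xG_0|\lesssim J$ and $|\nabla_x(G-G_0)|\lesssim\eps J$. A further integration, in $x$ along $S(x,y)$, gives $|G-G_0|\lesssim\eps G_0$.

{\bf Step 4.} We have $J(x,y)\approx d(y)/m(x,y)$, where
\[
m(x,y)=|x-y|^{n-1}\bigl(|x-y|+d(x)+d(y)\bigr).
\]
One of $|x-z|$, $|z-y|$ is at least $|x-y|/2$, and $d$ is $1$-Lipschitz. Hence $m(x,y)\lesssim m(x,z)+m(z,y)$, and therefore
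\[
\frac{J(x,z)J(z,y)}{J(x,y)}\approx\frac{d(z)\,m(x,y)}{m(x,z)\,m(z,y)}\lesssim J(x,z)+J(y,z).
\]
This proves \eqref{JJ}. Finally, $G(x,z)\lesssim\int_{S(x,y)}J(\cdot,z)\,ds$ for $z\notin S(x,y)$. So \eqref{GJ} follows from \eqref{JJ}, Fubini's theorem and \eqref{paths}.
\end{proof}

\begin{lem}\label{drift}
Assume also $[b]\le\eps$. Let $v\in H^1_0(Q)$ satisfy $b\cdot\nabla v\in L^1(Q)$ and
\[
-\dv(A\nabla v)-b\cdot\nabla v=\mu,
\]
where $\mu\ge0$ is a Radon measure in $Q$. If $\eps$ is small, then
\[
v\ge\tfrac12G_0\mu\quad\text{and}\quad|\nabla v|\lesssim J\mu\quad\text{a.e.\ in }Q.
\]
\end{lem}

\begin{proof}
Set $g=b\cdot\nabla v$. Let $\zeta\ge0$ be Lipschitz and vanish on $\partial Q$. Testing with $(\zeta-t)^+$ and letting $t\to0$, we get
\[
\int A\nabla v\cdot\nabla\zeta=\int\zeta\,d\mu+\int\zeta g.
\]
The choice $\zeta=d$ shows that $d$ is $\mu$-integrable. Hence $J\mu$ and $J|g|$ are locally integrable. The choice $\zeta=\int G(x,\cdot)\psi(x)\,dx$, with $0\le\psi\in C_c^\infty(Q)$, shows that $v=G\mu+Gg$.

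Thus $|\nabla v|\lesssim J\mu+J|g|$. Multiplying by $|b|$ and using \eqref{JJ}, we find $J|g|\lesssim\eps(J\mu+J|g|)$. Since $J|g|$ is finite a.e., it can be absorbed, and we obtain $|\nabla v|\lesssim J\mu$. Then \eqref{GJ} gives $G|g|\lesssim\eps G_0\mu$, so that $v\ge(1-C\eps)G_0\mu$.
\end{proof}

We can now treat the full operator.

\begin{prop}\label{model}
Let $u\ge0$ satisfy $-\ld u\ge f$ in a neighborhood of $\overline Q$, in which $b_2,c$ have finite Kato norm. Assume that
\[
\|A-A_0\|_\cD+\|b_1\|_\cD+[b_2]+[c]\le\eps,
\]
with $\eps$ small.

(a) We have $u\gtrsim G_0f$ a.e.\ in $Q$.

(b) If $Q=B_1$, $-\ld u=f$, and $0$ is a Lebesgue point of $u$ and $\nabla u$, then
\[
|\nabla u(0)|\lesssim u(0)+\int_{B_{1/2}}|y|^{1-n}f(y)\,dy.
\]
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{Removal of $b_1$ and $c$.}
Let $X$ be the space of Lipschitz functions on $\overline Q$ that vanish on $\partial Q$. We extend them by zero. For $F\in\cD$ and $g\in L^1(Q)$ with $[g]<\infty$, the equation $-\dv(A\nabla v)=\dv F+g$ has a solution $v\in X$, and
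\begin{equation}\label{lip}
\|\nabla v\|_{L^\infty}\lesssim\|F\|_\cD+[g].
\end{equation}
For $F$ this follows from Theorem \ref{C1} and the energy estimate. For $g$ it follows from $|\nabla_xG|\lesssim J$, by truncating $g$.

Given $\psi\in X$, solve this equation with $F=b_1(1+\psi)$ and $g=b_2\cdot\nabla\psi+c(1+\psi)$. By \eqref{lip}, the map $\psi\mapsto v$ is a contraction. Its fixed point gives $\phi=1+\psi$ with $\ld\phi=0$ in $Q$ and $\|\phi-1\|_{W^{1,\infty}}\lesssim\eps$.

Set $w=u/\phi$. By \eqref{trace}, the equation for $\phi$ can be tested with $w\zeta$, where $\zeta\in C_c^\infty(Q)$. This gives
\[
\ld u=\ld_1w:=\dv(\phi A\nabla w)+b\cdot\nabla w,\qquad b=A\nabla\phi+\phi(b_1+b_2).
\]
Here $\|\phi A-A_0\|_\cD+[b]\lesssim\eps$. Also $w\in H^1(Q)$, and $b$, $bw$, $b\cdot\nabla w$ are integrable on $Q$. So Lemma \ref{drift} applies to $\ld_1$.

{\bf Step 2.} \emph{Reduction to potentials.}
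The same contraction argument gives $z\in X$ with $-\ld_1z=1$. By Lemma \ref{drift}, $z\gtrsim d$. Set $v_j=\min\{w,jz\}\in H^1_0(Q)$. We claim that
\[
\mu_j:=-\ld_1v_j\ge f\,1_{\{w<jz\}}.
\]
Let $0\le\zeta\in C_c^\infty(Q)$ and $H_t=\min\{1,(jz-w)^+/t\}$. Test the inequality for $w$ with $\zeta H_t$, test the equation for $jz$ with $\zeta(1-H_t)$, and add. These bounded $H^1$ test functions are allowed, by mollification, because the lower order terms are integrable. The terms containing $\nabla H_t$ add up to
\[
\int\zeta\,\phi A\nabla(w-jz)\cdot\nabla H_t\le0.
\]
Dropping them and letting $t\to0$ proves the claim. Lemma \ref{drift} now gives
\begin{equation}\label{vj}
w\ge v_j\ge\tfrac12G_0\mu_j,\qquad|\nabla v_j|\lesssim J\mu_j.
\end{equation}
Letting $j\to\infty$ in the first inequality, we obtain (a).

{\bf Step 3.} \emph{Proof of (b).}
On a compact subset of $Q$, $j$ is bounded by a fixed multiple of $w$ wherever $w\ge jz$. Hence $\nabla v_j$ and $b\cdot\nabla v_j$ are locally dominated by multiples of $|\nabla w|+w$ and $|b\cdot\nabla w|+|b|w$. So they converge in $L^1_{loc}$ to $\nabla w$ and $b\cdot\nabla w$. It follows that $\mu_j\to f\,dy$ in the sense of distributions, and hence vaguely. By \eqref{vj} and \eqref{G0},
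\[
\int d(y)\,d\mu_j(y)\lesssim\essinf_{B_{1/2}}w\lesssim u(0).
\]

Take $\chi\in C_c(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. For $s<1/8$, the mean of $J(\cdot,y)$ over $B_s$ is $\lesssim\chi(y)(s+|y|)^{1-n}+d(y)$. We average the gradient bound in \eqref{vj} over $B_s$ and let $j\to\infty$:
\[
\frac1{|B_s|}\int_{B_s}|\nabla w|\lesssim u(0)+\int_{B_{1/2}}|y|^{1-n}f(y)\,dy.
\]
Since $|\nabla u|\lesssim|\nabla w|+u$, we conclude by letting $s\to0$.
\end{proof}

\section{Proof of the Morel-Oswald estimate}\label{s4}

Let $u$ be as in Theorem \ref{main}(i), and set $m(x)=\essinf_{\bB(x)}u/\delta$.

\begin{lem}\label{local}
For every $x\in\Omega$,
\[
m(x)\gtrsim\int_{\bB(x)}\bigl(\rho(x)^{2-n}f+\rho(x)^{-n}u\bigr)\,\delta.
\]
\end{lem}

\begin{proof}
Take $x=0$ and $\rho(x)=1$. We apply Proposition \ref{model}(a) to the inequality
\[
-(\ld-\eps_0)u\ge f+\eps_0u.
\]
If $B_{2\sigma}\subset\Omega$, we take $Q=B_{3\sigma/2}$. Then $G_0\gtrsim1$ on $B_\sigma\times B_\sigma$, and the result follows.

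Otherwise there is $\xi\in\partial\Omega$ with $|\xi|<2\sigma$. Flatten the boundary by $\Psi$, and translate so that $\Psi(\xi)=0$. Then $\Psi(\bB(0))\subset B_{4\sigma}^+$. Fix once and for all a smooth convex $Q$ with $B_{8\sigma}^+\subset Q\subset B_{12\sigma}^+$, so that $d_Q(y)=y_n$ in $B_{4\sigma}^+$.

For small $t>0$, the translate $Q+te_n$ is compactly contained in $\Psi(\Omega\cap B_{1/2})$. Its boundary distance is at most $y_n$. So the proposition applies in it if $\eps_0$ is small enough. We use $G_0\gtrsim d_{Q+te_n}\otimes d_{Q+te_n}$ and let $t\to0$. In the flattened coordinates this gives
\[
u(y)\gtrsim y_n\int_{B_{4\sigma}^+}(f+u)(z)\,z_n\,dz\quad\text{for a.e.\ }y\in B_{4\sigma}^+.
\]
We conclude by \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $y\in\Omega$ and $|x-y|\le\sigma\rho(x)/4$, then $\bB'(x)\subset\bB(x)\cap\bB(y)$. By Lemmas \ref{local} and \ref{geom}(b),
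\[
m(x)\gtrsim\rho(x)^{-n}\int_{\bB'(x)}u\gtrsim m(y).
\]
By Lemma \ref{geom}(c), this applies whenever $k(x,y)\le\sigma/8$. For arbitrary $x,y$, we cut an almost minimizing path into at most $1+Ck(x,y)$ arcs of $k$-length at most $\sigma/8$. Using Lemma \ref{local} once more, we obtain
\begin{equation}\label{chain}
m(x)\gtrsim e^{-Ck(x,y)}m(y)\gtrsim e^{-Ck(x,y)}\rho(y)^{2-n}\int_{\bB(y)}f\delta.
\end{equation}

Multiply \eqref{chain} by $e^{-(n+1)k(x,y)}\rho(y)^{-n}$ and integrate in $y$. By Lemma \ref{geom}(c), the left-hand side is $\lesssim m(x)$. On the right-hand side we use Fubini's theorem. For $z\in\Omega$ and $y\in\bB'(z)$ we have $z\in\bB(y)$, $k(y,z)\le1$ and $\rho(y)\approx\rho(z)$. Also $|\bB'(z)|\approx\rho(z)^n$. Therefore
\[
m(x)\gtrsim\int_\Omega e^{-Ck(x,z)}\rho(z)^{2-n}\delta(z)f(z)\,dz.
\]
At a Lebesgue point, $u(x)\ge\delta(x)m(x)$. Finally, Lemma \ref{geom}(c) gives
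\[
\delta(x)\delta(z)\rho(z)^{2-n}=\frac{\ell(x)\ell(z)}{\rho(x)\rho(z)^{n-1}}\ge e^{-nk(x,z)}\frac{\ell(x)\ell(z)}{(\rho(x)\rho(z))^{n/2}}.\qedhere
\]
\end{proof}

If $\rho\le D$, then $\ell\ge d\rho/D$. Hence
\begin{equation}\label{Elow}
E_{C_0}f\ge e^{-C_0k_*}D^{-n}\,d\int_\Omega fd.
\end{equation}
This proves the first inequality of Corollary \ref{global}.

\begin{proof}[Proof of Theorem \ref{john}]
Take $\rho$ from Proposition \ref{scales}(b), with $\theta\le1/2$, so that $\rho\le D$. A John path has length at most $\eta\,d(x_0)\le\eta D$. Thus
\[
\theta\,k(x,x_0)\le\int_0^{\eta D}\Bigl(M_0+\frac1{r_\Omega+t/\eta}\Bigr)dt=\eta M_0D+\eta\log\Bigl(1+\frac D{r_\Omega}\Bigr).
\]
This bounds $k_*$, and we apply Corollary \ref{global}.
\end{proof}

\section{Proof of the differential Harnack estimates}\label{s5}

Let $\Gamma(s)=s^{2-n}$ if $n\ge3$, and $\Gamma(s)=\log(1/s)$ if $n=2$. For $T\ge0$, define
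\[
s_T=\tfrac1{24}(1+T)^{-\gamma}\quad(n\ge3),\qquad s_T=\tfrac1{24}\bigl((1+T)\log(e+T)\bigr)^{-\gamma}\quad(n=2).
\]
We have $1-n/q=1/\gamma-1$, and $\log(1/s_T)\approx\log(e+T)$. Hence
\begin{equation}\label{sT}
\frac{s_T^{1-n}}{\Gamma(s_T)}\approx(1+T)\,s_T^{1-n/q}\approx\Phi(T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
By Lemma \ref{local}, $u(x)>0$. Rescale so that $B_{\ell(x)/2}(x)$ becomes $B_1$ and $u(0)=1$. Set $T=\|f\|_{(q),B_1}$. We must show that $|\nabla u(0)|\lesssim\Phi(T)$.

Proposition \ref{model} applies with $Q=B_1$. Part (a), \eqref{G0} and Fatou's lemma give
\[
\int_{B_{1/2}}\Gamma(|y|)f(y)\,dy\lesssim u(0)=1.
\]
Let $s=s_T$. For $s\le|y|\le1/2$ we have $|y|^{1-n}\lesssim\Gamma(|y|)\,s^{1-n}/\Gamma(s)$. Also,
\[
\int_{B_s}|y|^{1-n}f(y)\,dy\lesssim s^{1-n/q}\,T,
\]
by H\"older's inequality if $q>n$ and by definition if $q=n$. So part (b) and \eqref{sT} yield
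\[
|\nabla u(0)|\lesssim1+\frac{s^{1-n}}{\Gamma(s)}+s^{1-n/q}\,T\lesssim\Phi(T).
\]
This is (ii). Assertion (iii) follows from (i) and the properties of $\Phi$.
\end{proof}

The second inequality of Corollary \ref{global} follows from (iii), \eqref{Elow} and $\ell\le d$.

To obtain Theorem \ref{ball}(i), take $\rho=\theta\min\{R,1/M\}$. Since $r_\Omega\approx R$, this is admissible for small $\theta$, by Proposition \ref{scales}(b). Moreover $k_*=2R/\rho\le C(1+MR)$, and $\min\{d,\rho\}$ is comparable to $\min\{d,1/M\}$. Here $u\in C^1$, so every point is a Lebesgue point.

\section{Sharpness of the Morel-Oswald estimate}\label{s6}

Let $V\ge0$ be locally bounded, and let $H$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|v\|_H^2=\int|\nabla v|^2+Vv^2$. We only use the cases where $V$ is continuous and positive, or $\Omega$ is bounded. Then $H\subset H^1_{loc}(\Omega)$. For bounded compactly supported $f$, the function $\cG f$ is the solution in $H$ of $-\Delta v+Vv=f$. It belongs to $C^1(\Omega)$. The operator $\cG$ is symmetric and preserves positivity.

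\begin{proof}[Proof of Theorem \ref{sharp}(i)]
We have $\rho(x)^2V\le8\kappa^2$ in $\Omega\cap B_{\rho(x)}(x)$. So (N3) holds for a small universal $\kappa$, which we now fix.

{\bf Step 1.} If $0\le v\in H$ and $\Delta v=Vv$ in $\bB(y)$, then
\begin{equation}\label{up}
v(y)\lesssim\delta(y)\rho(y)^{-n/2}\|v\|_{L^2(\bB(y))}.
\end{equation}
To see this, take $y=0$ and $\rho(y)=1$. The extension of $v$ by zero is subharmonic in $B_\sigma$. Hence
\[
\sup_{B_{\sigma/2}}v+\|\nabla v\|_{L^2(B_{\sigma/2})}\lesssim\|v\|_{L^2(B_\sigma)}.
\]
This suffices if $d(0)\ge\sigma/100$. Otherwise, flatten the boundary by $\Psi$. Write the bounded function $Vv$ as the divergence of the gradient of its Newtonian potential, which is H\"older continuous. Apply Theorem \ref{C1} in the half-ball of radius $\sigma/5$ centered at the image of the boundary point nearest to $0$. This bounds $|\nabla v|$ by $C\|v\|_{L^2(B_\sigma)}$ between $0$ and that point, and \eqref{up} follows.

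{\bf Step 2.} Let $\psi\ge0$ be bounded with compact support in $\bB(x)$, and let $v=\cG\psi$. Set $\xi=\exp(\kappa\min\{k(x,\cdot),j\})$, so that $|\nabla\xi|\le\kappa\xi/\rho$. Following Agmon \cite{Ag}, we test with $\xi^2v$:
\[
\kappa^2\int\frac{\xi^2v^2}{\rho^2}\le\int|\nabla(\xi v)|^2+\bigl(V\xi^2-|\nabla\xi|^2\bigr)v^2=\int\psi\,\xi^2v.
\]
Using the Cauchy-Schwarz inequality and letting $j\to\infty$, we get
\[
\|e^{\kappa k(x,\cdot)}v/\rho\|_{L^2}\lesssim\rho(x)\|\psi\|_{L^2}.
\]
If $k(x,y)\ge1$, then $\bB(x)\cap\bB(y)=\emptyset$ by Lemma \ref{geom}(a). So \eqref{up} gives
\[
v(y)\lesssim e^{-\kappa k(x,y)}\ell(y)\rho(y)^{-n/2}\,\rho(x)\|\psi\|_{L^2}.
\]

{\bf Step 3.} Since $\int\psi\,\cG f_1=\int f_1v$, taking the supremum over $\psi$ yields
\[
\|\cG f_1\|_{L^2(\bB(x))}\lesssim\rho(x)\int_\Omega e^{-\kappa k(x,y)}\ell(y)\rho(y)^{-n/2}f_1(y)\,dy.
\]
We conclude by applying \eqref{up} to $\cG f_1$ at $x$.
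\end{proof}

\section{Sharpness of the differential Harnack estimates}\label{s7}

All our examples are built in the same way. A distant source $f_1$ fixes the size of $u(x)$. A second source $f_2$, concentrated next to $x$, creates a large gradient without changing that size.

\begin{lem}\label{bump}
Let $B_\ell(x)\subset\Omega$ for some number $\ell>0$. Assume that $0\le V\lesssim\ell^{-2}$ in $B_{\ell/2}(x)$, and that
\begin{equation}\label{hardy}
\ell^{-2}\int_{B_{\ell/2}(x)}v^2\lesssim\|v\|_H^2,\qquad v\in H.
\end{equation}
Let $f_1\ge0$ be bounded, compactly supported and zero in $B_{\ell/4}(x)$. Let $P>0$ satisfy $\cG f_1(x)\le P$. Then for each $\tau>0$ there is a bounded $f_2\ge0$, supported in $B_{\ell/2}(x)$ and with $\|f_2\|_{(q),\Omega}=\tau$, such that $u=\cG(f_1+f_2)$ satisfies
\[
\frac{\ell|\nabla u(x)|}{u(x)}\ge c_0\,\Phi\bigl(\ell^{2-n/q}\tau/P\bigr)-C_0.
\]
\end{lem}

\begin{proof}
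Take $x=0$ and $\ell=1$. Set $T=\tau/P$ and $s=s_T$. Let $f_2=h\,1_{B_s(2se_1)}$, where $h\approx\tau s^{-n/q}$ is chosen so that $\|f_2\|_{(q),\Omega}=\tau$. Let $N$ be the Newtonian potential of $f_2$, so that $-\Delta N=f_2$. By Newton's theorem and \eqref{sT},
\[
|\nabla N(0)|\approx hs\approx PTs^{1-n/q}\approx P\,\frac T{1+T}\,\Phi(T)\ge P\bigl(\Phi(T)-1\bigr).
\]
Again by \eqref{sT},
\[
\sup_{B_1}|N|+\sup_{B_1\setminus B_{1/4}}|\nabla N|\lesssim hs^n\Gamma(s)\approx\frac{\tau}{1+T}\le P.
\]

Take $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. Then
\[
\cG f_2=\chi N+\cG g,\qquad g=2\nabla\chi\cdot\nabla N+N\Delta\chi-V\chi N,
\]
and $|g|\lesssim P\,1_{B_{1/2}}$. The energy estimate and \eqref{hardy} give $\|\cG g\|_{L^2(B_{1/2})}\lesssim P$. Interior estimates then give $|\cG g(0)|+|\nabla\cG g(0)|\lesssim P$.

The function $\cG f_1\ge0$ solves the homogeneous equation in $B_{1/4}$. So the Harnack inequality and the gradient estimate give $|\nabla\cG f_1(0)|\lesssim P$. Altogether,
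\[
u(0)\lesssim P,\qquad|\nabla u(0)|\ge c_0P\,\Phi(T)-CP.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We apply Lemma \ref{bump} with $\ell=\ell(x)$ and $P=C_0E_\kappa f_1(x)$, using part (i). On $B_{\ell/2}(x)$ we have $k(x,\cdot)\le2/3$, so $f_1=0$ there. We also have $V\lesssim\ell^{-2}$ on this ball.

It remains to check \eqref{hardy}. If $d(x)\ge\sigma\rho(x)$, then $V\approx\ell^{-2}$ on $B_{\ell/2}(x)$, and \eqref{hardy} is clear. Otherwise $\ell=d(x)$. By (N1), the complement of $\Omega$ then fills a fixed fraction of $B_{2\ell}(x)$, and \eqref{hardy} is Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}(ii)]
By scaling we may take $R=1$. Let $V=M^2$ and $\ell=\ell(x)$. Inequality \eqref{hardy} is clear if $\ell=1/M$, and it is Poincar\'e's inequality if $\ell=d(x)$.

Write $x=|x|e$ with $|e|=1$. Set $y=-e/2$ and $f_1=1_{B_t(y)}$, where $t\le1/8$. On $\partial B_{1/4}(y)$ we have
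\[
\cG f_1\lesssim e^{-M/16}\|f_1\|_{L^1}.
\]
This follows by comparison with the fundamental solution of $-\Delta+M^2$ if $M\ge1$, and with the Green function of the Laplacian in $B_1$ if $M\le1$. Outside $B_{1/4}(y)$, the function $\cG f_1$ is subharmonic. Comparing it with that Green function with pole $y$, we get
\begin{equation}\label{P}
\cG f_1(x)\le P:=Ce^{-M/16}d(x)\|f_1\|_{L^1}.
\end{equation}

Let $\tau=\|f_1\|_{L^q}$. If $K_0$ is large, we can choose $t\le1/8$ so that $\tau/\|f_1\|_{L^1}=K/6$. Let $f_2$ and $u$ be given by Lemma \ref{bump}, and set $f=f_1+f_2$. Since $d\ge1/3$ on $B_t(y)$, we have $K(f)\le6\tau/\|f_1\|_{L^1}=K$. Since $d(x)/\ell\le1+M$,
\[
\ell^{2-n/q}\tau/P\gtrsim T:=e^{M/32}K\ell^{1-n/q}.
\]
Thus $\ell|\nabla u(x)|/u(x)\ge c_0\Phi(T)-C_0$. This proves the claim if $\Phi(T)\ge2C_0/c_0$.

In the remaining case it suffices to make the quotient at least $1/2$. Let $v(z)=\sinh(M(1-z\cdot e))$, or $v(z)=1-z\cdot e$ if $M=0$. This is a positive solution of the homogeneous equation, and $|\nabla v(x)|/v(x)\ge\max\{M,1/d(x)\}=1/\ell$. We add a large multiple of $v$ to $u$.
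\end{proof}

\begin{proof}[Proof of Corollary \ref{norms}]
Here $V=0$ and $\ell=d(x)$.

(i) Every $f$ is the sum of two functions supported in half-balls. So it suffices to bound $\mathcal N(f_1)$ when $f_1\not\equiv0$ is supported in $\{z\cdot e\le0\}$, with $|e|=1$. Let $x=(1-\ell)e$ with $\ell\le1/4$. By \eqref{G0}, $\cG f_1(x)\le P:=C\ell\|f_1\|_{L^1_d}$.

With the constants of Lemma \ref{bump}, fix $T$ such that $c_0\Phi(T)-C_0\ge2C_1$. Set
\[
\tau=TP\ell^{n/q-2}=CT\ell^{n/q-1}\|f_1\|_{L^1_d}.
\]
Since $q>n$, we can take $\ell$ so small that $\tau\ge\|f_1\|_{L^q}$. Then $f=f_1+f_2$ satisfies $\|f\|_{L^q}\le2\tau$ and $\mathcal N(f)\ge\mathcal N(f_1)$. The lemma and the assumed estimate give
\[
2C_1\le C_1\bigl(1+2CT\|f_1\|_{L^1_d}/\mathcal N(f_1)\bigr),
\]
that is, $\mathcal N(f_1)\le2CT\|f_1\|_{L^1_d}$.

(ii) Set $\vartheta=(1/p-1/q)/(1-1/q)$. Then $p\le p_*$ is equivalent to $\vartheta\ge\gamma$. In that case H\"older's inequality gives $\|f\|_{L^p_d}\le\|f\|_{L^1_d}^\vartheta\|f\|_{L^q}^{1-\vartheta}$. Since $K(f)\gtrsim1$, Theorem \ref{ball}(i) yields
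\[
d|\nabla u|/u\lesssim K(f)^\gamma\lesssim K(f)^\vartheta\le\|f\|_{L^q}/\|f\|_{L^p_d}.
\]

Conversely, take $x=0$, $f_1=1_{B_t(-e/2)}$, $\tau=\|f_1\|_{L^q}$ and $P$ as in \eqref{P}. Then $T=\tau/P\approx t^{n/q-n}\to\infty$ as $t\to0$. For $f=f_1+f_2$, Lemma \ref{bump} gives
\[
\frac{|\nabla u(0)|}{u(0)}\ge c_0\Phi(T)-C_0,\qquad\text{while}\qquad\frac{\|f\|_{L^q}}{\|f\|_{L^p_d}}\lesssim t^{n/q-n/p}\approx T^\vartheta.
\]
So the estimate fails if $\vartheta<\gamma$.
\end{proof}

\section{Appendix}

We recall what we need from \cite[Sections 2 and 3]{SS}. The radius $r_\Omega$ is at most $D$, and it is a dimensional multiple of $R$ when $\Omega=B_R$. Within distance $4r_\Omega$ of each boundary point, $\Omega$ is the epigraph of a function $\varphi$ with $\nabla\varphi(0)=0$ and $r_\Omega^{\bar\alpha}[\nabla\varphi]_{\bar\alpha}\le1$. The radius $r_0=(r_\Omega^{-1}+M)^{-1}$ is such that, on each set $\Omega\cap B_{r_0}(x)$, the quantities
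\[
r_0^\alpha[A]_\alpha,\quad r_0\|b_1\|_{L^\infty},\quad r_0^{1+\alpha}[b_1]_\alpha,\quad r_0^{1-n/q}\|b_2\|_{L^q},\quad r_0^{2-n/q}\|c\|_{L^q}
\]
are at most $1$.

\begin{proof}[Proof of Proposition \ref{scales}]
Fix $x\in\Omega$, rescale by $\rho(x)$, and take $A_0=A(x)$.

(a), (b) If $d(x)\ge\rho(x)$, then (N1) is trivial. Otherwise $\rho(x)\le2\theta r_\Omega$, provided $\theta\le1/2$. We use the graph at the boundary point nearest to $x$. After rescaling, its $C^{1,\bar\alpha}$ norm on $\{|y'|<3\}$ is at most $C\theta^{\bar\alpha}$. Multiplying it by a cutoff gives (N1).

After rescaling, the $C^\alpha$ norms of $A-A_0$ and $b_1$ on $\Omega\cap B_1$ are at most $C\theta^\alpha$. H\"older functions extend to $\R^n$ with comparable norm, which gives (N2). Finally $J_\Omega(x,y)\le|x-y|^{1-n}$. So H\"older's inequality bounds the integral in (N3) by $C\theta^{1-n/q}$ in case (a), and by $C\theta$ in case (b).

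(c) Functions in $\cD$ are uniformly continuous \cite{DEK}. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Then
\[
\bigl\|\chi\,\bigl(A(x+\rho\,\cdot)-A(x)\bigr)\bigr\|_\cD\lesssim\operatorname*{osc}_{B_{4\rho}(x)}A+\int_0^\rho\omega_A(t)\frac{dt}t,
\]
which tends to $0$ with $\rho$, uniformly in $x$. The same argument applies to $\nabla\varphi$. For $\rho\le1$, the rescaled $b_1$ has norm at most $\rho\|b_1\|_\cD$. In (N3), replacing the pole by the nearest point of $\overline{\Omega\cap B_1}$ decreases the kernel by at most a dimensional factor. So (N3) follows from the hypothesis, for small $\rho$.
\end{proof}

\end{document}
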